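\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{cleveref}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\hd}{\mathcal{H}}
\newcommand{\fills}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\restr}{\mathbin{\llcorner}}
\newcommand{\cur}[1]{[\![#1]\!]}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Multiplicity bounds for $k$-currents and existence of minimizers of the $\alpha$-mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

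\maketitle

\begin{abstract}
By means of a randomized truncation of BV functions we show that every integral $(d-2)$-cycle in $\R^d$ bounds an integral current of least $\alpha$-mass, for every $\alpha\in(0,1)$.
Although the $\alpha$-mass does not control the mass, the multiplicity of each minimizer obeys a weak Lebesgue estimate with optimal exponent in terms of the boundary mass alone.
The same holds for real multiplicities as soon as some competitor has finite $\alpha$-mass.
For integral $k$-currents of arbitrary codimension we obtain existence if $\alpha>(1-\frac1k)(1-\frac1{d-k+1})$, and for all $\alpha$ if the boundary is polyhedral or a Lipschitz submanifold.
\end{abstract}

\section{Introduction}
The $\alpha$-mass of a rectifiable current is the integral of the power $\alpha\in(0,1)$ of its multiplicity.
It interpolates between mass and size \cite{Mo89} and is the cost underlying branched transport \cite{Xi03}.
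The associated Plateau problem was investigated by De Pauw and Hardt \cite{DPHa03}.
Its basic difficulty is that a bound on the $\alpha$-mass gives no bound on the mass, so that a minimizing sequence need not converge to a current.
De Pauw and Hardt therefore find a minimizer in a larger class of objects, called scans, and they prove that it is a current if the prescribed boundary is smooth and compact.
The lack of compactness for general boundaries is discussed by Chambolle, Ferrari, and Merlet \cite[Rem.\,1.1]{ChFeMe21}.
They recall that minimizers can fail to exist if the boundary is merely assumed to bound a rectifiable current.
They also observe that for $1$-currents a boundary of finite mass is enough, since Smirnov's decomposition \cite{Sm93} allows one to discard all cycles, which bounds the multiplicity.
To our knowledge it has remained open whether finite boundary mass is enough for currents of dimension $k\geq2$.

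We answer this question affirmatively for hypersurfaces and all $\alpha\in(0,1)$ in \cref{thm:hypersurfaces}.
In higher codimension we do so for an explicit range of exponents in \cref{thm:general}; the remaining exponents are not settled here (see \cref{rem:open}).
The proofs combine a trace estimate for minimizers with a way of discarding cycles of codimension one at random (\cref{lem:trace,lem:truncation}).
The rest of this section contains the notation and the precise statements.

We work in $\R^d$, with currents of dimension $2\leq k\leq d-1$ and coefficients in $G\in\{\Z,\R\}$, and we abbreviate
\begin{equation*}
q=\frac k{k-1}\,,\qquad\alpha_*=1-\frac1{d-k+1}\,.
\end{equation*}
We write $B_r(x)$ for closed balls, $\hd^k$ for Hausdorff measure, $\hd^k_\infty\leq\hd^k$ for Hausdorff content, and $\M(T)$ and $\|T\|$ for the mass and the mass measure of a current $T$.
The positive constants $c,C$ may change from line to line and depend only on $d$ and on the exponents $\alpha,\beta,\gamma,\kappa$ that occur below.

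\begin{definition}[Fillings and their $h$-mass]
\begin{enumerate}
\item
A \emph{$G$-current} is a compactly supported normal current if $G=\R$, and a compactly supported integral current if $G=\Z$.
It is a \emph{$G$-cycle} if its boundary vanishes.
\item
A $k$-dimensional $G$-current $T$ is \emph{rectifiable} if $T=\theta\xi\hd^k\restr\Sigma$ with a countably $k$-rectifiable set $\Sigma$, an orientation $\xi$ of $\Sigma$, and a multiplicity $\theta:\Sigma\to G$.
We set $\theta_T=|\theta|$ on $\Sigma$ and $\theta_T=0$ elsewhere.
\item
A \emph{filling} of a $(k-1)$-dimensional $G$-cycle $\Gamma$ is a rectifiable $G$-current $T$ with $\partial T=\Gamma$.
The set of all fillings is $\fills(\Gamma)$.
\item
For a continuous, concave, nondecreasing $h:[0,\infty)\to[0,\infty)$ with $h(0)=0$, the \emph{$h$-mass} of a rectifiable $G$-current is
\begin{equation*}
\M_h(T)=\int h(\theta_T)\dd\hd^k\,.
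\end{equation*}
For $h(\theta)=\theta^\alpha$ we call it the \emph{$\alpha$-mass} and write $\M_\alpha(T)$.
\item
An \emph{$h$-minimizer} (or \emph{$\alpha$-minimizer}) for $\Gamma$ is a filling whose $h$-mass (or $\alpha$-mass) is finite and least in $\fills(\Gamma)$.
\end{enumerate}
\end{definition}

In particular, minimizers have finite mass by definition.
We shall rely on the following known facts.

\begin{remark}[Properties of the $h$-mass]\label{rem:facts}
\begin{enumerate}
\item
The $h$-mass is subadditive and does not increase under pushforward by $1$-Lipschitz maps \cite[Sec.\,2]{ChFeMe21}.
Hence the infimum over $\fills(\Gamma)$ is unchanged if we only admit fillings supported in a given closed ball containing $\spt\Gamma$.
If $G=\Z$, then $\hd^k(\{\theta_T>0\})\leq\M_\alpha(T)\leq\M_\gamma(T)\leq\M(T)$ for $\alpha\leq\gamma\leq1$.
\item
Let $T_1,T_2,\ldots$ be rectifiable $G$-currents supported in a fixed ball such that $\M(T_j)+\M(\partial T_j)+\M_\alpha(T_j)$ is bounded for some $\alpha\in(0,1)$.
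Then a subsequence converges in the flat norm to a rectifiable $G$-current $T$, and along it $\M_h(T)\leq\liminf\M_h(T_j)$ for every $h$ as above.
Compactness is \cite[4.2.17]{Fe69}; for lower semi-continuity, and for rectifiability of the limit if $G=\R$, see \cite[Sec.\,2]{CoDRMaSt17} (and the earlier works \cite{Wh99,DPHa03}).
\end{enumerate}
\end{remark}

Our main result concerns codimension one, where $\alpha_*=\frac12$.

\begin{theorem}[Existence in codimension one]\label{thm:hypersurfaces}
Let $k=d-1\geq2$ and $\alpha\in(0,1)$, and let $\Gamma$ be a $(k-1)$-dimensional $G$-cycle which has a filling of finite $\alpha$-mass (this is automatic if $G=\Z$ or $\alpha>\frac12$).
Then there exists an $\alpha$-minimizer for $\Gamma$, and every $\alpha$-minimizer $T$ satisfies
\begin{equation}\label{eq:weak}
\hd^k(\{\theta_T\geq t\})\leq C\left(\frac{\M(\Gamma)}t\right)^q\qquad\text{for all }t>0\,.
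\end{equation}
If $G=\Z$, then moreover $\M(T)\leq C\,\M(\Gamma)^q$.
\end{theorem}

In higher codimension we keep track of how much the boundary concentrates.
Consider $\kappa\in[0,k-1)$ and $\Lambda>0$ such that
\begin{equation}\label{eq:growth}
\|\Gamma\|(B_r(x))\leq\Lambda r^\kappa\quad\text{for all }x\in\R^d,\ r>0\,,
\qquad\text{and set}\quad p=\frac{k-\kappa}{k-1-\kappa}\,.
\end{equation}
Every cycle $\Gamma\neq0$ satisfies \eqref{eq:growth} with $\kappa=0$, $\Lambda=\M(\Gamma)$, and $p=q$.

\begin{theorem}[Existence in arbitrary codimension]\label{thm:general}
Let $\alpha\in(0,1)$, and let $\Gamma$ be a $(k-1)$-dimensional $G$-cycle satisfying \eqref{eq:growth}.
\begin{enumerate}
\item
If $\alpha>\alpha_*$, then there exists an $\alpha$-minimizer for $\Gamma$, and every $\alpha$-minimizer $T$ satisfies
\begin{equation*}
\hd^k(\{\theta_T\geq t\})\leq C\,\M(\Gamma)\Lambda^{p-1}t^{-p}\qquad\text{for all }t>0\,.
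\end{equation*}
\item
If $G=\Z$ and $\alpha>\alpha_*/p$, then there exists an $\alpha$-minimizer for $\Gamma$, and every $\alpha$-minimizer $T$ satisfies $\M(T)\leq C\,\M(\Gamma)\Lambda^{p-1}$.
\end{enumerate}
In particular, every integral $(k-1)$-cycle has an $\alpha$-minimizer if $\alpha>(1-\frac1k)(1-\frac1{d-k+1})$.
\end{theorem}

Both theorems are proved in \cref{sec:existence}, from two lemmas that we state next.
The first one says that, up to an error which decays in $s$, a minimizer charges no set more than a $k$-plane of multiplicity $s$ could.
It also covers the penalized cost $\M_\alpha+\varepsilon\M$ used in \cite{DPHa03}.

\begin{lemma}[Trace estimate for minimizers]\label{lem:trace}
Let $\alpha\in(0,1)$ and $\gamma\in(\alpha_*,1)$, where $\gamma=\alpha$ if $G=\R$ and $\gamma\geq\alpha$ if $G=\Z$.
Let $\varepsilon\in[0,1]$ and $h(\theta)=\theta^\alpha+\varepsilon\theta$, and let $T$ be an $h$-minimizer for a cycle $\Gamma$ satisfying \eqref{eq:growth}.
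Then for all $s>0$ and all Borel sets $A\subset\R^d$,
\begin{equation*}
\M_h(T\restr A)\leq C\,(s^\gamma+\varepsilon s)\left(\hd^k_\infty(A)+\M(\Gamma)\Lambda^{p-1}s^{-p}\right).
\end{equation*}
\end{lemma}

In codimension one, two fillings $T$ and $S$ differ by the boundary of a BV function $u$, and one would like to remove the cycles of $T$ by cutting off $u$ at a level $t$.
This replaces $T$ by $S$ on $\{u>t\}$, and the estimate above controls the $\beta$-mass of a suitable $S$ at the right scale only for $\beta>\frac12$.
We therefore fold $u$ instead, using a sawtooth function with random period and random phase.
(Averaging over the phase is familiar from the lifting of circle-valued maps \cite{DaIg03}; what matters here is the law of the period.)

\begin{definition}[Random truncation]\label{def:truncation}
Let $0<\alpha<\beta<\frac{1+\alpha}2$ and $\delta=\beta-\alpha$.
\begin{enumerate}
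\item
A \emph{level} is a number $t=2^j$ with $j\in\Z$, where we require $j\geq0$ if $G=\Z$.
\item
Given a level $t$, draw a \emph{period} $\tau\in\{t,\frac t2,\frac t4,\ldots\}$ with $\Prob(\tau=2^{-i}t)=(1-2^{-\delta})2^{-i\delta}$, and then a \emph{phase} $\omega$ uniformly from $[0,\tau)$.
The \emph{cuts} are the numbers $z_i=t+\omega+i\tau$, $i=1,2,\ldots$
\item
The \emph{random truncation} at level $t$ is the map $\Psi:G\to G$,
\begin{equation*}
\Psi(y)=y-\tau\,\#\{i\geq1\,|\,z_i\leq y\}\,,
\end{equation*}
except that we put $\Psi(y)=\min\{y,t\}$ if $G=\Z$ and $\tau<1$.
\end{enumerate}
\end{definition}

Directly from the definition,
\begin{equation}\label{eq:range}
\Psi(y)=y\quad\text{for }y\leq t\,,\qquad t\leq\Psi(y)\leq\min\{y,t+2\tau\}\leq3t\quad\text{for }y\geq t\,.
\end{equation}
The second lemma shows that $\Psi$ lowers the cost of a jump on average.
If the jump is superposed with a multiplicity $\sigma$, the error is of order $|\sigma|^\beta$ rather than $|\sigma|^\alpha$.

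\begin{lemma}[Contraction in the mean]\label{lem:truncation}
In the setting of \cref{def:truncation}, for all $a,b,\sigma\in G$ with $a\leq b$ we have
\begin{equation*}
\E\,|\sigma+\Psi(b)-\Psi(a)|^\alpha+c\,t^\alpha w_t(a,b)\leq|\sigma+b-a|^\alpha+C\,t^{\alpha-\beta}|\sigma|^\beta\,\ind_{\{b>t\}}\,,
\end{equation*}
where $w_t(a,b)=\min\{1,\frac{b-a}t\}$ if $b\geq\max\{4t,|a|\}$ and $w_t(a,b)=0$ otherwise.
\end{lemma}

We postpone the proofs of \cref{lem:trace,lem:truncation} to \cref{sec:lemmas}.
Testing the trace estimate on the sets of high multiplicity immediately gives a first bound.

\begin{lemma}[Multiplicity bound]\label{lem:multiplicity}
Under the assumptions of \cref{lem:trace},
\begin{equation*}
\hd^k(\{\theta_T\geq t\})\leq C\,\M(\Gamma)\Lambda^{p-1}t^{-p\alpha/\gamma}
\end{equation*}
for all $t\geq1$, and for all $t>0$ if $\gamma=\alpha$.
\end{lemma}
\begin{proof}
The set $A=\{\theta_T\geq t\}$ has finite $\hd^k$-measure, and $\M_h(T\restr A)\geq h(t)\hd^k(A)$.
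Let $s=\eta t^{\alpha/\gamma}$ with $\eta\in(0,1]$.
For the stated values of $t$ we have $t^{\alpha/\gamma}\leq t$ and thus $s^\gamma+\varepsilon s\leq\eta^\gamma h(t)$.
Hence \cref{lem:trace} yields
\begin{equation*}
\hd^k(A)\leq C\eta^\gamma\left(\hd^k(A)+\M(\Gamma)\Lambda^{p-1}s^{-p}\right),
\end{equation*}
and it remains to fix $\eta$ with $C\eta^\gamma\leq\frac12$.
\end{proof}

\section{Proof of key lemmas}\label{sec:lemmas}
The trace estimate comes from a comparison with cones, as in the classical monotonicity formula.
The error caused by the boundary is repaired with the next lemma, which is the $k$-dimensional form of Xia's dyadic construction \cite{Xi03}.

\begin{lemma}[Dyadic filling]\label{lem:filling}
Let $\gamma\in(\alpha_*,1)$. Every $(k-1)$-dimensional $G$-cycle $Z$ supported in a ball of radius $r$ has a filling $R$ with
\begin{equation*}
\M(R)\leq Cr\,\M(Z)\,,\qquad\M_\gamma(R)\leq Cr^k\left(\frac{\M(Z)}{r^{k-1}}\right)^\gamma.
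\end{equation*}
\end{lemma}
\begin{proof}
By scaling we may assume that the ball is $B_1(0)$. Put $m=\M(Z)$.

\emph{Step\,1.}
Let $P$ be a $(k-1)$-cycle consisting of faces of a cubical grid of width $\ell$, with coefficients in $G$.
We claim that there are such a cycle $P'$ on a grid of width $2\ell$ and a $k$-chain $Q$ on the grid of width $\ell$, both supported within distance $C\ell$ of $\spt P$, with
\begin{equation*}
P-P'=\partial Q\,,\qquad\M(P')\leq\M(P)\,,\qquad\M(Q)\leq C\ell\,\M(P)\,.
\end{equation*}
After a translation the vertices of the grid are $\ell\Z^d$.
For every $i\in\Z$ let $\phi_0:\R\to\R$ collapse $[2i\ell,(2i+1)\ell]$ to $2i\ell$ and map $[(2i+1)\ell,(2i+2)\ell]$ affinely and increasingly onto $[2i\ell,(2i+2)\ell]$, and let $\phi_1(y)=\ell+\phi_0(y-\ell)$.
Each of the $2^d$ maps $F=\phi_{e_1}\times\ldots\times\phi_{e_d}$, $e\in\{0,1\}^d$, either degenerates on a given $(k-1)$-face or stretches it onto a face of the grid with vertices $\ell e+2\ell\Z^d$.
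The latter happens for the fraction $2^{1-k}$ of all $e$, and it multiplies the area by $2^{k-1}$.
Hence $P'=F_\#P$ satisfies $\M(P')\leq\M(P)$ for some $e$.
Now deform the identity into $F$ by $d$ affine homotopies, one coordinate at a time.
In each of them the mass at most doubles, and every $(k-1)$-face of the fine grid sweeps out either one $k$-face or a set of dimension less than $k$.
The homotopy formula provides $Q$.

\emph{Step\,2.}
Fix $J\geq1$.
The deformation theorem \cite[4.2.9]{Fe69} gives a cycle $P_J$ with coefficients in $G$ on a grid of width $2^{-J}$, supported in $B_C(0)$, with $\M(P_J)\leq Cm$ and at flat distance at most $C2^{-J}m$ from $Z$.
Repeated use of Step\,1 produces cycles $P_{J-1},\ldots,P_0$ and chains $Q_j$ on grids of width $2^{-j}$, all supported in a ball of radius $C$, with $\partial Q_j=P_j-P_{j-1}$ and $\M(Q_j)\leq C2^{-j}m$ for $1\leq j\leq J$.
Let $Q_0$ be the cone over $P_0$ with vertex $0$, so that $\M(Q_0)\leq Cm$.
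Each $Q_j$ is carried by a set of $\hd^k$-measure at most $C2^{j(d-k)}$, so H\"older's inequality gives
\begin{equation*}
\M_\gamma(Q_j)\leq C(2^{-j}m)^\gamma\,2^{j(d-k)(1-\gamma)}=Cm^\gamma\,2^{-j(d-k+1)(\gamma-\alpha_*)}\,.
\end{equation*}
Thus $R_J=Q_0+\ldots+Q_J$ satisfies $\partial R_J=P_J$, $\M(R_J)\leq Cm$, and $\M_\gamma(R_J)\leq Cm^\gamma$.
By \cref{rem:facts}, a subsequential limit as $J\to\infty$ is the desired filling.
\end{proof}

\begin{lemma}[Density of minimizers]\label{lem:density}
Under the assumptions of \cref{lem:trace}, write $g(s)=s^\gamma+\varepsilon s$ and $D(x,r)=r^{1-k}\|\Gamma\|(B_r(x))$.
Then for all $x\in\R^d$ and $\rho>0$,
\begin{equation*}
\M_h(T\restr B_\rho(x))\leq C\rho^k\sum_{j=1}^\infty g\big(D(x,2^j\rho)\big)\,.
\end{equation*}
\end{lemma}
\begin{proof}
Fix $x$ and abbreviate $B_r=B_r(x)$, $f(r)=\M_h(T\restr B_r)$, and $b(r)=\|\Gamma\|(B_r)$.
We write $x*Y$ for the cone over a current $Y$ with vertex $x$.
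By slicing theory and the coarea formula \cite[4.2.1, 4.3.8]{Fe69}, for almost every $r$ the currents
\begin{equation*}
Y=\partial(T\restr B_r)-\Gamma\restr B_r\qquad\text{and}\qquad W=\partial(\Gamma\restr B_r)=-\partial Y
\end{equation*}
are $G$-currents supported in $\partial B_r$, where $\M(W)\leq b'(r)$ and where $Y$ is rectifiable with $\M_h(Y)\leq f'(r)$.
Thus $\partial(x*Y)=Y+x*W$ and $\M_h(x*Y)\leq\frac rkf'(r)$.
Furthermore, $Z=\Gamma\restr B_r-x*W$ is a $G$-cycle supported in $B_r$ with $\M(Z)\leq b(r)+rb'(r)$.
Let $R$ be its filling from \cref{lem:filling}; our assumptions on $\gamma$ ensure $\M_h(R)\leq\M_\gamma(R)+\varepsilon\M(R)$.
Since $T-T\restr B_r+x*Y+R$ belongs to $\fills(\Gamma)$, minimality and subadditivity imply
\begin{equation*}
f(r)\leq\frac rkf'(r)+Cr^kg\left(\frac{b(r)+rb'(r)}{r^{k-1}}\right).
\end{equation*}
As $f$ is bounded and nondecreasing, we may integrate the resulting lower bound for $(r^{-k}f)'$ from $\rho$ to $\infty$ and arrive at
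\begin{equation*}
\frac{f(\rho)}{\rho^k}\leq C\int_\rho^\infty g\left(\frac{b(r)+rb'(r)}{r^{k-1}}\right)\frac{\dd r}r\,.
\end{equation*}
Since $g$ is concave and nondecreasing and $\int_\ell^{2\ell}b'\dd r\leq b(2\ell)$, Jensen's inequality bounds the integral over $[\ell,2\ell]$ by $g(3\ell^{1-k}b(2\ell))\leq Cg(D(x,2\ell))$.
Summation over $\ell=\rho,2\rho,4\rho,\ldots$ finishes the proof.
\end{proof}

\begin{proof}[Proof of \cref{lem:trace}]
Let $\mu$ be the measure $A\mapsto\M_h(T\restr A)$, and let $r_0=(\Lambda/s)^{p-1}$.
Then \eqref{eq:growth} reads $D(x,r)\leq s(r_0/r)^{k-1-\kappa}$, so that
\begin{equation*}
\rho(x)=\sup\left(\{0\}\cup\{r>0\,|\,D(x,r)>sr/r_0\}\right)
\end{equation*}
is at most $r_0$.
For $r>\rho(x)$ we have $D(x,r)\leq s\min\{r/r_0,(r_0/r)^{k-1-\kappa}\}$.
Because $g(\lambda s)\leq\lambda^\gamma g(s)$ for $\lambda\leq1$, the series in \cref{lem:density} is dominated by two geometric series, and we obtain
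\begin{equation}\label{eq:goodBalls}
\mu(B_r(x))\leq Cg(s)r^k\qquad\text{for all }r>\rho(x)\,.
\end{equation}
Put $H=\{x\,|\,\rho(x)>0\}$.
At points outside $H$, \eqref{eq:goodBalls} holds for all radii, whence $\mu(A\setminus H)\leq Cg(s)\hd^k_\infty(A)$.
For $x\in H$ choose $r_x\in(\frac12\rho(x),\rho(x)]$ with $\|\Gamma\|(B_{r_x}(x))>sr_x^k/r_0$.
Vitali's covering lemma selects countably many disjoint balls $B_{r_i}(x_i)$ among these such that the $B_{5r_i}(x_i)$ cover $H$.
Since $5r_i>\rho(x_i)$, \eqref{eq:goodBalls} gives
\begin{equation*}
\mu(H)\leq Cg(s)\sum_ir_i^k\leq Cg(s)\frac{r_0}s\M(\Gamma)=Cg(s)\,\M(\Gamma)\Lambda^{p-1}s^{-p}\,.
\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of \cref{lem:truncation}]
If $a=b$ or $b\leq t$, then $\Psi(b)-\Psi(a)=b-a$ and $w_t(a,b)=0$, so we assume $a<b$ and $b>t$. Set
\begin{equation*}
\Delta=b-a\,,\qquad\Delta'=\Psi(b)-\Psi(a)\,,\qquad X=|\Delta'|^\alpha-\Delta^\alpha=X^+-X^-\,,
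\end{equation*}
and let $\tau_0$ be the power of two with $\Delta<\tau_0\leq2\Delta$.

\emph{Step\,1.}
We collect three properties of $\Delta'$ for a fixed period $\tau$:
\begin{enumerate}
\item[(i)] $\Prob(\Delta'\neq\Delta\,|\,\tau)\leq\min\{1,\Delta/\tau\}$.
\item[(ii)] If $\tau\leq\tau_0$, then $X\leq0$.
\item[(iii)] If $\tau=\tau_0/m$ with $m\in\{2,4,\ldots\}$ and $a\geq t+\tau$, then $\E[X^-\,|\,\tau]\geq(1-m^{-\alpha})\Delta^\alpha$.
\end{enumerate}
In the exceptional case $G=\Z$, $\tau<1$ they are obvious, since then $\Delta\geq1>\tau$ and $0\leq\Delta'\leq\Delta$, with $\Delta'=0$ if $a\geq t$.
Otherwise $\Delta'=\Delta-N\tau$, where $N$ is the number of cuts in $(a,b]$, and $\E[N\,|\,\tau]\leq\Delta/\tau$ gives (i).
For (ii), note that $-\tau<\Delta'\leq\Delta$ settles the case $\tau\leq\Delta$, while for $\tau=\tau_0$ we have $\Delta'\in\{\Delta,\Delta-\tau_0\}\subset[-\Delta,\Delta]$.
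In (iii) every point of $t+\omega+\tau\Z$ in $(a,b]$ is a cut.
Hence $\Delta'$ has mean zero and takes at most two values, at distance $\tau$ from each other.
It follows that $\E[|\Delta'|\,|\,\tau]\leq\tau/2\leq\Delta/m$, and Jensen's inequality yields (iii).

Summing (i) over all periods and using $0<\delta<1$, we also get
\begin{equation}\label{eq:changed}
\Prob(\Delta'\neq\Delta)\leq C(\Delta/t)^\delta\,.
\end{equation}

\emph{Step\,2.}
We prove that short periods gain more than long periods lose,
\begin{equation}\label{eq:balance}
\E X^+\leq\lambda\,\E X^-\qquad\text{with }\lambda=2^{2\beta-1-\alpha}<1\,.
\end{equation}
We may assume $\E X^+>0$.
By (ii), for some period $\tau\geq2\tau_0$ there can be a cut in $(a,b]$.
This forces $2\tau_0\leq t$ and $b\geq t+2\tau_0$, hence $a>t+\tau_0$.
Consequently all $\tau_0/m$ with $m\in\{2,4,\ldots\}$ are possible periods to which (iii) applies.

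Now let $\tau=m\tau_0\leq t$ with $m\in\{2,4,\ldots\}$, and write $x=\Delta/\tau_0\in[\frac12,1)$.
Here $\Delta'\in\{\Delta,\Delta-\tau\}$, so by (i)
\begin{equation*}
\E[X^+\,|\,\tau=m\tau_0]\leq\frac\Delta\tau\left((\tau-\Delta)^\alpha-\Delta^\alpha\right)
=m^{\alpha-1}\Delta^\alpha\left(x\left(\frac1x-\frac1m\right)^\alpha-xm^{-\alpha}\right).
\end{equation*}
Concavity and $x\geq\frac12$ give
\begin{equation*}
x\left(\frac1x-\frac1m\right)^\alpha+(1-x)\left(\frac1m\right)^\alpha\leq\left(1+\frac{1-2x}m\right)^\alpha\leq1\,,
\end{equation*}
so that by (iii)
\begin{equation*}
\E[X^+\,|\,\tau=m\tau_0]\leq m^{\alpha-1}(1-m^{-\alpha})\Delta^\alpha\leq m^{\alpha-1}\,\E[X^-\,|\,\tau=\tau_0/m]\,.
\end{equation*}
Since $\Prob(\tau=m\tau_0)=m^{2\delta}\,\Prob(\tau=\tau_0/m)$ and $m^{\alpha-1+2\delta}\leq\lambda$, summation over $m$ proves \eqref{eq:balance}.

\emph{Step\,3.}
Next we verify
\begin{equation}\label{eq:gain}
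\E X^-\geq c\,t^\alpha w_t(a,b)\,.
\end{equation}
We may assume $b\geq\max\{4t,|a|\}$.
If $\Delta\leq t$, then $a\geq3t$, and (iii) applies to the period $\tau_0/2$, which has probability at least $c(\Delta/t)^\delta$.
Thus $\E X^-\geq ct^\alpha(\Delta/t)^\beta\geq ct^\alpha\Delta/t$.
If $\Delta>t$, consider the period $t/4$, which has probability $c$ and for which $\Psi$ maps $G\cap[t,\infty)$ into $[t,\frac32t]$ by \eqref{eq:range}.
For $a\geq t$ this gives $|\Delta'|\leq\frac t2\leq\frac\Delta2$.
For $a<t$ it gives $0\leq\Delta'\leq\Delta-(b-\frac32t)\leq\frac34\Delta$, because $b-\frac32t\geq\frac58b$ and $\Delta\leq2b$.
In both cases $X^-\geq c\Delta^\alpha\geq ct^\alpha$, which proves \eqref{eq:gain}.

\emph{Step\,4.}
It remains to compare $X$ with $X_\sigma=|\sigma+\Delta'|^\alpha-|\sigma+\Delta|^\alpha$.
The two agree if $\Delta'=\Delta$, and subadditivity always gives $|X_\sigma-X|\leq2|\sigma|^\alpha$.
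Fix $N_0\geq4$, depending only on $\alpha$ and $\beta$, such that $2N_0^{-\alpha}\leq\frac{1-\lambda}2(1-2^{-\alpha})$.
We claim
\begin{equation}\label{eq:perturbation}
\E|X_\sigma-X|\leq\tfrac{1-\lambda}2\,\E X^-+Ct^{-\delta}|\sigma|^\beta\,.
\end{equation}
If $\Delta\leq N_0|\sigma|$, this follows from \eqref{eq:changed}.
Let $\Delta>N_0|\sigma|$.
On the event $|\Delta'|\leq\frac\Delta2$ we have $X^-\geq(1-2^{-\alpha})\Delta^\alpha$ and therefore $|X_\sigma-X|\leq2N_0^{-\alpha}\Delta^\alpha\leq\frac{1-\lambda}2X^-$.
On the event $|\Delta'|>\frac\Delta2$ the mean value theorem and $|\sigma|\leq\frac\Delta4$ give $|X_\sigma-X|\leq C|\sigma|\Delta^{\alpha-1}$.
By \eqref{eq:changed} this event contributes at most $Ct^{-\delta}|\sigma|\Delta^{\beta-1}\leq Ct^{-\delta}|\sigma|^\beta$, so that \eqref{eq:perturbation} holds.
Together, \eqref{eq:balance}, \eqref{eq:perturbation}, and \eqref{eq:gain} imply
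\begin{equation*}
\E X_\sigma\leq-\tfrac{1-\lambda}2\,\E X^-+Ct^{-\delta}|\sigma|^\beta\leq-c\,t^\alpha w_t(a,b)+Ct^{\alpha-\beta}|\sigma|^\beta\,.
\qedhere
\end{equation*}
\end{proof}

\section{Existence of $\alpha$-mass minimizers}\label{sec:existence}
For both theorems we solve a family of coercive problems and bound the mass of their solutions uniformly.
For \cref{thm:general} we penalize the mass, and the bound is \cref{lem:multiplicity}.
For \cref{thm:hypersurfaces} we take a $\beta$-minimizer $S$ with $\beta>\frac12$ as a reference and constrain the BV function that separates a filling from $S$.
The bound then comes from an iteration over levels in the manner of De Giorgi \cite{DG57}, in which the random truncation takes the place of the usual one.

\begin{proof}[Proof of \cref{thm:general}]
If $\alpha>\alpha_*$, let $\gamma=\alpha$.
Otherwise $G=\Z$, and we choose $\gamma$ with $\alpha_*<\gamma<\min\{1,p\alpha\}$.
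In either case $\gamma$ is admissible in \cref{lem:trace} and $p\alpha/\gamma>1$.
For $\varepsilon\in[0,1]$ put $h_\varepsilon(\theta)=\theta^\alpha+\varepsilon\theta$.
By \cref{lem:multiplicity}, every $h_\varepsilon$-minimizer $T$ satisfies
\begin{equation}\label{eq:heavyMass}
\int_{\{\theta_T\geq1\}}\theta_T\dd\hd^k=\hd^k(\{\theta_T\geq1\})+\int_1^\infty\hd^k(\{\theta_T\geq t\})\dd t\leq C\,\M(\Gamma)\Lambda^{p-1}\,.
\end{equation}
For $\varepsilon=0$, \cref{lem:multiplicity} and \eqref{eq:heavyMass} are the asserted estimates, so only existence is left to prove.

\Cref{lem:filling} provides a filling $R$ of finite $\alpha$-mass.
For $\varepsilon>0$ the $h_\varepsilon$-mass controls both $\M$ and $\M_\alpha$, so by \cref{rem:facts} there are $h_\varepsilon$-minimizers $T_\varepsilon$, all supported in the same ball.
They satisfy $\M_\alpha(T_\varepsilon)\leq\M_\alpha(R)+\M(R)$, and $\theta\leq\theta^\alpha$ for $\theta\leq1$ together with \eqref{eq:heavyMass} shows that $\M(T_\varepsilon)$ is bounded as well.
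Along a sequence $\varepsilon\to0$ they therefore converge to some $T\in\fills(\Gamma)$.
For every $T'\in\fills(\Gamma)$,
\begin{equation*}
\M_\alpha(T)\leq\liminf_{\varepsilon\to0}\M_{h_\varepsilon}(T_\varepsilon)\leq\liminf_{\varepsilon\to0}\left(\M_\alpha(T')+\varepsilon\M(T')\right)=\M_\alpha(T')\,,
\end{equation*}
so $T$ is an $\alpha$-minimizer.
\end{proof}

For the rest of this section let $k=d-1$ and $\Gamma\neq0$ (for $\Gamma=0$ the only minimizer is $0$).
Fix $\beta$ with
\begin{equation*}
\max\{\alpha,\tfrac12\}<\beta<\tfrac{1+\alpha}2\,,
\end{equation*}
depending only on $\alpha$, and let $S$ be a $\beta$-minimizer for $\Gamma$.
It exists by \cref{thm:general}, and that theorem and \cref{lem:trace} with $\kappa=0$ give
\begin{equation}\label{eq:reference}
\hd^k(\{\theta_S\geq s\})\leq C\left(\frac{\M(\Gamma)}s\right)^q,\qquad
\M_\beta(S\restr A)\leq Cs^\beta\left(\hd^k_\infty(A)+\left(\frac{\M(\Gamma)}s\right)^q\right)
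\end{equation}
for all $s>0$ and Borel sets $A$. If $G=\Z$, then also $\M(S)\leq C\,\M(\Gamma)^q$.

We use some standard facts on BV functions, for which we refer to \cite[Ch.\,3]{AmFuPa00} and \cite[4.5]{Fe69}.
For $T\in\fills(\Gamma)$ the cycle $T-S$ bounds a unique compactly supported normal $d$-current.
Thus $T=S+\partial\cur u$ for a compactly supported function $u\in BV(\R^d)$ with values in $G$, which we call the \emph{potential} of $T$.
Let $u^\wedge\leq u^\vee$ be its approximate lower and upper limits.
Since $T-S$ is rectifiable, $Du$ is concentrated on the jump set $J_u$.
Choose a countably $k$-rectifiable set $\Sigma\supset J_u$ carrying $S$, oriented in such a way that $\partial\cur u$ has multiplicity $u^\vee-u^\wedge$.
If $\sigma$ is the signed multiplicity of $S$ on $\Sigma$, then $T$ has multiplicity $\sigma+u^\vee-u^\wedge$.

By the coarea formula, for almost every $y>0$ the current $\partial\cur{\{u>y\}}$ has multiplicity one on $\{u^\wedge<y<u^\vee\}$ and zero elsewhere.
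In particular, with $\Per$ denoting the perimeter,
\begin{equation}\label{eq:coarea}
\Per(\{u>y\})=\hd^k(\{u^\wedge<y<u^\vee\})\,,\qquad\Per(\{u<-y\})=\hd^k(\{u^\wedge<-y<u^\vee\})
\end{equation}
for almost every $y>0$.
Finally we need Gustin's boxing inequality \cite{Gu60}: if $F\subset\R^d$ is a bounded set of finite perimeter, then
\begin{equation}\label{eq:boxing}
\hd^k_\infty(\{x\,|\,F\text{ has positive upper density at }x\})\leq C\Per(F)\,.
\end{equation}
Indeed, the essential boundary has measure $\Per(F)$, and each point of density one is the centre of a ball that is exactly half filled by $F$.
The relative isoperimetric inequality in these balls and Vitali's covering lemma give \eqref{eq:boxing}.

\begin{lemma}[Truncated fillings]\label{lem:competitor}
Let $T\in\fills(\Gamma)$ have potential $u$, and let $\Psi$ be the random truncation at a level $t$.
Then almost surely $T_\Psi=S+\partial\cur{\Psi(u)}$ belongs to $\fills(\Gamma)$, and
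\begin{equation*}
\E\,\M_\alpha(T_\Psi)+c\,t^\alpha\int_\Sigma w_t(u^\wedge,u^\vee)\dd\hd^k\leq\M_\alpha(T)+Ct^{\alpha-\beta}\,\M_\beta(S\restr\{u^\vee>t\})\,.
\end{equation*}
\end{lemma}
\begin{proof}
We claim that almost surely $T_\Psi$ is a rectifiable $G$-current with multiplicity $\sigma+\Psi(u^\vee)-\Psi(u^\wedge)$ on $\Sigma$ and zero elsewhere.
If $G=\Z$ and $\tau<1$, this is the chain rule for $\min\{u,t\}$.
Otherwise, for almost every phase,
\begin{equation*}
T_\Psi=T-\tau\sum_{i=1}^\infty\partial\cur{\{u>z_i\}}\,,
\end{equation*}
where the series converges in mass because $\int_0^\tau\sum_i\Per(\{u>t+\omega+i\tau\})\dd\omega\leq|Du|(\R^d)$.
Only countably many values are taken by $u^\wedge$ or $u^\vee$ on a subset of $\Sigma$ of positive measure, and almost surely none of them is a cut.
The claim thus follows from the above description of the currents $\partial\cur{\{u>z_i\}}$.
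Clearly $\partial T_\Psi=\Gamma$.
The inequality is obtained by integrating \cref{lem:truncation} with $a=u^\wedge$, $b=u^\vee$ over $\Sigma$ and applying Tonelli's theorem.
\end{proof}

Applying the lemma to $-\Gamma$, $-S$, and $-T$, we get a \emph{reflected version} for the filling with potential $-\Psi(-u)$.
In it, $w_t(-u^\vee,-u^\wedge)$ appears on the left and the set $\{u^\wedge<-t\}$ on the right.

\begin{proof}[Proof of \cref{thm:hypersurfaces}]
If $G=\Z$ or $\alpha>\frac12$, a filling of finite $\alpha$-mass exists by \cref{lem:filling}.
Fix a closed ball $K\supset\spt S$.
For $0<L<\infty$ let $\fills_L$ be the set of fillings whose potential vanishes outside $K$ and satisfies $|u|\leq L$, and put $\fills_\infty=\fills(\Gamma)$.
By \eqref{eq:range}, each of these classes is invariant under both truncations, $u\mapsto\Psi(u)$ and $u\mapsto-\Psi(-u)$.

\emph{Step\,1.}
We solve the constrained problems.
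Let $T$ be a filling of finite $\alpha$-mass supported in $K$; its potential vanishes outside $K$.
Using \cref{lem:competitor} and then its reflected version, each time with an outcome that is no worse than the mean, we find $T'\in\fills_{3t}$ with $\M_\alpha(T')\leq\M_\alpha(T)+Ct^{\alpha-\beta}\M_\beta(S)$.
In view of \cref{rem:facts} this shows
\begin{equation}\label{eq:infima}
\lim_{L\to\infty}\inf_{\fills_L}\M_\alpha=\inf_{\fills(\Gamma)}\M_\alpha<\infty\,.
\end{equation}
For $T\in\fills_L$ with $L<\infty$ we have $\theta_T\leq\theta_S+2L$, and distinguishing $\theta_S\geq L$ from $\theta_S<L$ gives
\begin{equation*}
\M(T)\leq3\M(S)+(3L)^{1-\alpha}\M_\alpha(T)\,.
\end{equation*}
So for all large $L$ a minimizing sequence in $\fills_L$ has bounded mass, and its potentials are bounded in $BV$.
By \cref{rem:facts} and compactness in $BV$, there is a minimizer $T_L$ of $\M_\alpha$ in $\fills_L$.

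\emph{Step\,2.}
Let $L\in(0,\infty]$, and let $T$ with potential $u$ be any minimizer of $\M_\alpha$ in $\fills_L$ with $\M_\alpha(T)<\infty$.
We derive a recursive inequality for the sets
\begin{equation*}
A_t=\{v>t\}\,,\qquad\text{where }v=\max\{u^\vee,-u^\wedge\}\,.
\end{equation*}
Set $\varphi(t)=\hd^k_\infty(A_t)$ and
\begin{equation*}
I(t)=\int_{\Sigma\cap\{v\geq4t\}}\min\left\{1,\frac{u^\vee-u^\wedge}t\right\}\dd\hd^k\,.
\end{equation*}
On $\{v\geq4t\}$ the integrand is at most $w_t(u^\wedge,u^\vee)+w_t(-u^\vee,-u^\wedge)$.
Since no truncated filling has smaller $\alpha$-mass than $T$, \cref{lem:competitor} and its reflected version imply $I(t)\leq Ct^{-\beta}\M_\beta(S\restr A_t)$ for every level $t$.
By \eqref{eq:reference} with $s=\eta t$ we obtain, for any $\eta>0$,
\begin{equation}\label{eq:caccioppoli}
I(t)\leq C\eta^\beta\varphi(t)+C\eta^{\beta-q}\left(\frac{\M(\Gamma)}t\right)^q.
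\end{equation}
On the other hand, \eqref{eq:coarea} gives
\begin{equation*}
\int_{4t}^{5t}\big(\Per(\{u>y\})+\Per(\{u<-y\})\big)\dd y\leq2tI(t)\,,
\end{equation*}
so the integrand is at most $2I(t)$ for some $y\in(4t,5t)$.
At every point of $A_{8t}$ one of the sets $\{u>y\}$ and $\{u<-y\}$ has positive upper density, hence $\varphi(8t)\leq CI(t)$ by \eqref{eq:boxing}.
We insert \eqref{eq:caccioppoli} and fix $\eta$ small enough, depending only on $d$ and $\alpha$.
For $\Phi(t)=t^q\varphi(t)$ this results in
\begin{equation}\label{eq:recursion}
\Phi(8t)\leq\tfrac12\Phi(t)+C\,\M(\Gamma)^q\qquad\text{for all levels }t\,.
\end{equation}

\emph{Step\,3.}
We show that the minimizer $T$ from Step\,2 satisfies \eqref{eq:weak}, with a constant independent of $L$.
If $G=\R$, then $\varphi$ is bounded because $u$ has compact support, so $\Phi(t)\to0$ as $t\to0$.
If $G=\Z$, then $S\in\fills_L$ implies
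\begin{equation}\label{eq:size}
\hd^k(\{\theta_T>0\})\leq\M_\alpha(T)\leq\M_\alpha(S)\leq\M(S)\leq C\,\M(\Gamma)^q\,,
\end{equation}
and therefore $\hd^k(J_u)\leq\hd^k(\{\theta_T>0\})+\hd^k(\{\theta_S>0\})\leq C\,\M(\Gamma)^q$.
By \eqref{eq:coarea} for some $y\in(0,1)$ and \eqref{eq:boxing} we then get $\varphi(4)\leq\varphi(2)\leq\varphi(1)\leq C\,\M(\Gamma)^q$.
In both cases, iterating \eqref{eq:recursion} gives $\Phi(t)\leq C\,\M(\Gamma)^q$ for all levels $t$, and \eqref{eq:caccioppoli} with $\eta=1$ turns this into $I(t)\leq C(\M(\Gamma)/t)^q$.

At a point where $\theta_T\geq9t$ we have $\theta_S\geq t$ or $u^\vee-u^\wedge\geq8t$.
In the second case $v\geq4t$, and the integrand of $I(t)$ equals one.
Thus, by \eqref{eq:reference},
\begin{equation*}
\hd^k(\{\theta_T\geq9t\})\leq\hd^k(\{\theta_S\geq t\})+I(t)\leq C\left(\frac{\M(\Gamma)}t\right)^q\qquad\text{for all levels }t\,.
\end{equation*}
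By monotonicity in $t$ this proves \eqref{eq:weak} for all $t>0$ if $G=\R$, and for $t\geq9$ if $G=\Z$.
The remaining values of $t$ are covered by \eqref{eq:size}.

\emph{Step\,4.}
Since $q>1$, integrating \eqref{eq:weak} as in \eqref{eq:heavyMass} shows
\begin{equation*}
\int_{\{\theta_T\geq1\}}\theta_T\dd\hd^k\leq C\,\M(\Gamma)^q\,.
\end{equation*}
The case $L=\infty$ therefore contains all estimates claimed in the theorem.
For finite $L$ we obtain $\M(T_L)\leq\M_\alpha(T_L)+C\,\M(\Gamma)^q$, which by \eqref{eq:infima} stays bounded as $L\to\infty$.
By \cref{rem:facts} a subsequence of the $T_L$ converges to a filling of $\Gamma$, and by lower semi-continuity and \eqref{eq:infima} this filling is an $\alpha$-minimizer.
\end{proof}

\section{Consequences}
We close with two applications and with remarks on the scope of the results.
First, in any codimension the smoothness of the boundary required in \cite{DPHa03} can be weakened to an upper density bound.

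\begin{corollary}[Boundaries of bounded density]
Let $G=\Z$ and $\alpha\in(0,1)$, and assume $\|\Gamma\|(B_r(x))\leq\Lambda_0r^{k-1}$ for some $\Lambda_0$ and all $x$ and $r$.
This holds, for instance, if $\Gamma$ is polyhedral or a finite sum of closed oriented Lipschitz submanifolds.
Then there exists an $\alpha$-minimizer for $\Gamma$, and every $\alpha$-minimizer $T$ satisfies $\int\theta_T^m\dd\hd^k<\infty$ for all $0<m<\infty$.
\end{corollary}
\begin{proof}
Condition \eqref{eq:growth} holds for every $\kappa\in[0,k-1)$ with $\Lambda=\max\{\Lambda_0,\M(\Gamma)\}$, and $p\to\infty$ as $\kappa\to k-1$.
Now apply \cref{thm:general}, and \cref{lem:multiplicity} with a fixed $\gamma$.
\end{proof}

Second, the penalized problems of \cite{DPHa03} do not develop infinite mass, and they select particular minimizers.

\begin{corollary}[Limit of the penalized problems]
Under the assumptions of \cref{thm:hypersurfaces} or of either part of \cref{thm:general}, let $T_\varepsilon$ minimize $\M_\alpha+\varepsilon\M$ in $\fills(\Gamma)$, with supports in a fixed ball.
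Then $\sup_{\varepsilon>0}\M(T_\varepsilon)<\infty$, and every sequence $\varepsilon\to0$ has a subsequence along which $T_\varepsilon$ converges in the flat norm to an $\alpha$-minimizer of least mass.
\end{corollary}
\begin{proof}
Let $T$ be any $\alpha$-minimizer. From
\begin{equation*}
\M_\alpha(T)+\varepsilon\M(T_\varepsilon)\leq\M_\alpha(T_\varepsilon)+\varepsilon\M(T_\varepsilon)\leq\M_\alpha(T)+\varepsilon\M(T)
\end{equation*}
we read off $\M(T_\varepsilon)\leq\M(T)$ and $\M_\alpha(T_\varepsilon)\to\M_\alpha(T)$.
The claim follows from \cref{rem:facts}.
\end{proof}

\begin{remark}[Optimality of the exponent]
Let $D_1,D_2,\ldots$ be concentric, equally oriented discs in a $k$-plane, with radii $r_j=(j\log^2(j+1))^{-1/(k-1)}$, and let $T=\sum_j\cur{D_j}$.
Then $\Gamma=\partial T$ has finite mass.
By the constancy theorem the orthogonal projection onto the plane maps every filling of $\Gamma$ to $T$, so $T$ is an $\alpha$-minimizer for every $\alpha$.
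Since $\hd^k(\{\theta_T\geq j\})$ is a constant multiple of $j^{-q}\log^{-2q}(j+1)$, the decay rate $t^{-q}$ in \eqref{eq:weak} cannot be replaced by a higher power.
In particular, and unlike for $1$-currents, finite boundary mass does not bound the multiplicity.
\end{remark}

\begin{remark}[Remaining cases]\label{rem:open}
\Cref{thm:hypersurfaces} leaves no exponent open in codimension one.
In codimension at least two we do not know whether every integral cycle has an $\alpha$-minimizer when $\alpha\leq(1-\frac1k)\alpha_*$; for surfaces in $\R^4$ this is the range $\alpha\leq\frac13$.
For $G=\R$ the corresponding range is $\alpha\leq\alpha_*$.
The random truncation does not apply there, because it needs a scalar potential.
\end{remark}

\end{document}
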